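\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Uniqueness and nonuniqueness for elastic films]{Existence, uniqueness, and nonuniqueness for the regularized surface diffusion of three-dimensional elastic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anisotropic surface diffusion of a strained three-dimensional film, regularized by the $p$-th power of the mean curvature, is known to have short time solutions when $p>2$. We prove existence, uniqueness, and convergence of the minimizing movements scheme in the remaining range $1<p\le2$. For $p=2$ every positive Lipschitz profile of finite energy is an admissible datum. For $p>2$ we prove uniqueness and convergence for regular data satisfying a nondegeneracy condition, which is automatic for elliptic anisotropies. An example with $p=3$ shows that uniqueness can fail without this condition.
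\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider an elastic film which occupies the region $\Omega_h$ between a rigid substrate and the graph $\Gamma_h$ of a periodic function $h$ of two variables. Its free energy is
\begin{equation}\label{i0}
\int_{\Omega_h}W(E(\bu))\,dxdy+\int_{\Gamma_h}\Bigl(\psi(\nu)+\frac\varepsilon p|H|^p\Bigr)\,d\mathcal H^2 ,
\end{equation}
where $\bu$ is the equilibrium displacement, $\nu$ the outer normal, and $H$ the sum of the principal curvatures. The surface tension $\psi$ need not be convex. The curvature term is there to compensate for the resulting loss of parabolicity, see \cite{DGP}. Mass transport along the surface leads to the sixth order equation
\begin{equation}\label{i1}
V=\Delta_\Gamma\Bigl[\Div_\Gamma(D\psi(\nu))+W(E(\bu))-\varepsilon\Bigl(\Delta_\Gamma(|H|^{p-2}H)+|H|^{p-2}H\bigl(|B|^2-\tfrac1pH^2\bigr)\Bigr)\Bigr]
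\end{equation}
for the normal velocity $V$, where $B$ is the second fundamental form.

Fonseca, Fusco, Leoni, and Morini \cite[Theorem 3.16]{FFLM} used minimizing movements to prove short time existence for \eqref{i1} when $p>2$ and $h_0\in W^{2,p}$. Their argument rests on the embedding of $W^{2,p}$ into $C^{1,\alpha}$. They left open the case $p=2$ of the Willmore energy, and they asked whether the limit of the scheme is unique.

For two-dimensional films and $p=2$, existence and uniqueness are proved in \cite{FFLM2}. The method of \cite{FFLM} has been adapted to evaporation-condensation in \cite{PS}. For $\varepsilon=0$, elliptic surface tensions, and smoother data, well-posedness is due to Fusco, Julin, and Morini \cite{FJM1,FJM2}; see \cite{Ku} for a variational scheme in the plane. The Willmore and surface diffusion flows of graphs have been solved for Lipschitz data which are small \cite{KL}, or close to their mollifications in the Lipschitz norm \cite{CHN}. Profiles in $H^2\cap W^{1,\infty}$ need not be of either kind. When $p\ne2$, uniqueness is a difficulty already for the $p$-elastic flow of curves, see \cite{BHV,OW} and, for a result under a smallness assumption, \cite{OPW}.

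Our results are the following.
\begin{itemize}
\item[(a)] If $p=2$, every positive $h_0\in H^2\cap W^{1,\infty}$ generates a short time solution. It is unique among all weak solutions, and the scheme of \cite{FFLM} converges to it without passing to subsequences (Theorem~\ref{th:main}).
\item[(b)] The same holds for $1<p<2$ and $h_0\in W^{4,p}$, with uniqueness in a scale invariant class (Theorem~\ref{th:main}). Thus \eqref{i1} is solvable for every $p>1$.
\item[(c)] Let $p>2$ and let the initial chemical potential belong to $H^1$. Suppose that $\psi$ is elliptic at those points of $\Gamma_{h_0}$ where $|H|^{p-2}H$ vanishes together with its gradient. Then, for a short time, the scheme converges, and its limit is the only solution with bounded dissipation rate (Theorem~\ref{th:large}).
\item[(d)] The last assumption cannot be dropped. For $p=3$ and smooth nonconvex $\psi$, a single initial datum may generate a continuum of such solutions (Theorem~\ref{th:non}).
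\end{itemize}
We do not settle uniqueness for $p>2$, elliptic $\psi$, and arbitrary data in $W^{2,p}$. The example in (d) has zero mismatch, and we do not determine which of its solutions are limits of the scheme.

The positive results come from a lower bound for the energy by its tangent plane at a profile $h$. The bound involves the regularity of $h$, but only the Lipschitz constant of the competitor. It yields a smoothing estimate modeled on that of Br\'ezis for convex gradient flows \cite{Br}. For $p\le2$ this estimate controls the slope of the film, and so replaces the missing embedding. The example follows the principle, familiar from the work of Jia and \v Sver\'ak \cite{JS}, that an instability whose rate is not integrable at $t=0$ can destroy uniqueness.

In Section~\ref{sec:setting} we fix the setting and recall the scheme. Section~\ref{sec:convex} contains the convexity inequalities, and Section~\ref{sec:existence} the proofs of (a)--(c). The example is constructed in Section~\ref{sec:non}. The elliptic estimates are gathered in the Appendix.

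\section{Setting of the problem}\label{sec:setting}

Let $Q:=(0,b)^2$, $p>1$, and $p':=p/(p-1)$. Functions of $x\in\R^2$ are $Q$-periodic, which we indicate by the subscript $\#$. Integrals and norms $\|\cdot\|_q$ are taken over $Q$ unless otherwise stated. We denote by $\rho_\lambda$ a standard even mollifier supported in $B_\lambda$.

As in \cite{FFLM}, $\psi$ is positively one-homogeneous, and it is positive and of class $C^2$ away from the origin. Moreover, $W(E)=\frac12\mathbb CE:E$ is positive definite on symmetric matrices, and the Dirichlet datum $\mathbf w_0$ is locally in $H^1$ up to $\{y=0\}$, with periodic gradient. Let $\Omega_h:=\{x\in Q,\ 0<y<h(x)\}$. We denote by $\E(h)$ the infimum of $\int_{\Omega_h}W(E(\bu))$ among all $\bu$ such that $\bu-\mathbf w_0$ is periodic and vanishes on $\{y=0\}$, where $E(\bu)$ is the symmetric gradient. The minimizer is $\bu_h$, and $W_h(x):=W(E(\bu_h))(x,h(x))$. Dividing the energy by $\varepsilon$ and rescaling time, we assume $\varepsilon=1$.

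For $\xi\in\R^2$ set
$$
J(\xi):=\sqrt{1+|\xi|^2},\quad N(\xi):=\frac{\xi}{J(\xi)},\quad A:=J(I-N\otimes N),\quad \Psi(\xi):=\psi(-\xi,1).
$$
We write $J_h,N_h,N'_h,A_h$ for the values of $J,N,DN,A$ at $Dh$, and $H_h:=-\Div N_h$. Then \eqref{i0} becomes
$$
F(h):=\E(h)+\int\Psi(Dh)+\mathcal W(h),\qquad \mathcal W(h):=\frac1p\int|H_h|^pJ_h ,
$$
with $F(h)=+\infty$ if $H_h\notin L^p$.

The initial profile $h_0$ is always positive and Lipschitz. We fix $\Lambda>\|Dh_0\|_\infty$ and $0<m<\min h_0$, and set
$$
\K:=\Bigl\{h\in W^{1,\infty}_\#:\ \|Dh\|_\infty\le\Lambda,\ h\ge m,\ \int h=\int h_0\Bigr\}.
$$
The constants $c,C>0$ may depend on $p,b,\psi,\mathbb C,\mathbf w_0$, and $\K$. If $u$ has zero mean and $h\in\K$, we set
$$
\|u\|_h^2:=\int A_hD\phi\cdot D\phi,\qquad\text{where } -\Div(A_hD\phi)=u .
$$
These norms are uniformly equivalent to the norm $\|u\|_{-1}$ obtained by replacing $A_h$ with $I$. If $g,h\in\K$ and $u=g-h$, then
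\begin{equation}\label{basic}
c\|u\|_\infty^4\le\|u\|_2^2\le\|Du\|_2\|u\|_{-1},\qquad (N_g-N_h)\cdot Du\ge c|Du|^2 .
\end{equation}
Thus $H^{-1}$ convergence and uniform convergence agree on the compact set $\K$. If the curvatures are bounded in $L^p$, they imply strong convergence in $H^1$. Since $\E$ is continuous by Lemma~\ref{lm:elastic}, $F$ is lower semicontinuous on $\K$.

\begin{definition}
A positive Lipschitz profile $h$ with $H_h\in L^p$ is \emph{regular} if $z_h:=J_h|H_h|^{p-2}H_h$ belongs to $H^1_\#$, and so does the distribution
$$
\mu_h:=W_h-\Div\Bigl(N'_hDz_h+\frac1p|H_h|^pN_h+D\Psi(Dh)\Bigr).
$$
In this case we set
$$
S(h):=\Bigl(\int A_hD\mu_h\cdot D\mu_h\Bigr)^{1/2},\qquad \kappa(h):=\max\bigl\{1,\|H_h\|_\infty,S(h)^{1/(1+p)}\bigr\}.
$$
Otherwise $S(h)=\kappa(h):=+\infty$.
\end{definition}

If $z_h\in H^1_\#$, then $h\in W^{2,q}_\#$ for all $q<\infty$ by Lemma~\ref{lm:pmc}, so $W_h$ is well defined. If $h$ is regular, elliptic regularity gives $z_h\in W^{1,q}_\#$ for all $q<\infty$, hence $\kappa(h)<\infty$. The chemical potential $\mu_h$ is the first variation of $F$, that is, the square bracket in \eqref{i1}. For the Willmore energy this divergence form appears in \cite{DD}.

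\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{i1} in $[0,T]$ is a function
$$h\in L^\infty(0,T;W^{2,p}_\#\cap W^{1,\infty}_\#)\cap H^1(0,T;H^{-1}_\#)$$
such that $\inf h>0$, $h(t)$ is regular for a.e.\ $t$, $\mu_h\in L^2(0,T;H^1_\#)$, and
$$
\partial_th=\Div(A_hD\mu_h)\quad\text{in $H^{-1}_\#$ for a.e.\ }t .
$$
\end{definition}

This is \cite[Definition 3.1]{FFLM}, with the Lipschitz bound and the meaning of $\Delta_\Gamma(|H|^{p-2}H)$ made explicit.

\subsection{The incremental minimum problem}
Given $\tau>0$, let $t_i:=i\tau$. For $i\ge1$, the profile $h_i$ is a solution of
\begin{equation}\label{pin}
\min\Bigl\{F(g)+\frac1{2\tau}\|g-h_{i-1}\|^2_{h_{i-1}}:\ g\in W^{2,p}_\#,\ g\ge0,\ \|Dg\|_\infty\le\Lambda,\ \int g=\int h_0\Bigr\}.
\end{equation}
This is the scheme of \cite{FFLM}. We denote by $h^\tau$ the piecewise affine interpolation with $h^\tau(t_i)=h_i$. Comparison with $h_{i-1}$ gives
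\begin{equation}\label{energy}
F(h_i)+\sum_{j=1}^i\frac1{2\tau}\|h_j-h_{j-1}\|^2_{h_{j-1}}\le F(h_0),\qquad \|h_i-h_0\|_{-1}^2\le CF(h_0)t_i .
\end{equation}
The same bounds hold for any competitor which does at least as well as $h_{i-1}$. By \eqref{basic}, only competitors in $\K$ matter when $t_i$ is small.

\section{Semiconvexity of the energy}\label{sec:convex}

In this section $g,h\in\K$ have finite energy and $u:=g-h$. Given $\zeta\in W^{1,\infty}_\#$, define $K_g$ by $J_g|K_g|^{p-2}K_g=\zeta$. The convexity of $|\cdot|^p$ gives
\begin{equation}\label{R}
\begin{split}
R_\zeta(g)&:=\frac1p|H_g|^pJ_g-\zeta H_g+\frac1{p'}|\zeta|^{p'}J_g^{1-p'}\\
&\ge c\bigl(|K_g|+|H_g-K_g|\bigr)^{p-2}|H_g-K_g|^2 .
\end{split}
\end{equation}
Note also that
\begin{equation}\label{KK}
|K_g-K_h|\le C|\zeta|^{1/(p-1)}|Du| .
\end{equation}
An integration by parts shows that
$$\mathcal W(g)=\int R_\zeta(g)+\int\Bigl(D\zeta\cdot N_g-\frac1{p'}|\zeta|^{p'}J_g^{1-p'}\Bigr).$$
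The last integrand is a smooth function of $Dg$. Hence, by Taylor's formula,
\begin{multline}\label{taylor}
\mathcal W(g)-\mathcal W(h)\ge\int\bigl(R_\zeta(g)-R_\zeta(h)\bigr)+\int\Bigl(N'_hD\zeta+\frac1p\Bigl|\frac\zeta{J_h}\Bigr|^{p'}N_h\Bigr)\cdot Du\\
-C\int\bigl(|D\zeta|+|\zeta|^{p'}\bigr)|Du|^2 .
\end{multline}
If $\zeta=z_h$, then $R_\zeta(h)=0$ and the second integral is the first variation of $\mathcal W$ at $h$.

\subsection{The case $1<p\le2$}

\begin{lemma}\label{lm:coercive}
Let $0<r\le1$ and $\|\zeta\|_\infty\le Mr^{1-p}$. For every $\eta>0$,
$$
r^{-p}\|Du\|_2^2\le\eta\int\bigl(R_\zeta(g)+R_\zeta(h)\bigr)+C_{\eta,M}\,r^{-4-p}\|u\|_{-1}^2 .
$$
\end{lemma}

\begin{proof}
Let $\bar u$ be the truncation of $u$ at the levels $\pm r$. We have
$$
r^{-p}|H_g-K_g||\bar u|\le\eta R_\zeta(g)+C_{\eta,M}\,r^{-2-p}u^2 .
$$
Indeed, by scaling we may take $r=1$. Where $|H_g-K_g|$ is large, this follows from $|\bar u|\le1$ and $R_\zeta(g)\ge c|H_g-K_g|^p$. Elsewhere the lower bound in \eqref{R} is quadratic, and Young's inequality applies. The same estimate holds for $h$. By \eqref{basic} and \eqref{KK},
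\begin{align*}
cr^{-p}\|D\bar u\|_2^2&\le r^{-p}\int(H_g-H_h)\bar u\\
&\le\eta\int\bigl(R_\zeta(g)+R_\zeta(h)\bigr)+C_{\eta,M}\bigl(r^{-2-p}\|u\|_2^2+r^{-1-p}\|Du\|_2\|u\|_2\bigr).
\end{align*}
The Lipschitz bound gives $\|Du\|_2^2\le\|D\bar u\|_2^2+4\Lambda^2r^{-2}\|u\|_2^2$. We conclude by \eqref{basic} and Young's inequality.
\end{proof}

\begin{proposition}\label{pr:convex}
If $\kappa(h)\le1/r$, then for all $g\in\K$
\begin{equation}\label{convex}
F(g)\ge F(h)+\int\mu_hu+r^{-p}\|Du\|_2^2-Cr^{-4-p}\|u\|_{-1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:z}(ii), $|Dz_h|+|z_h|^{p'}\le Cr^{-p}$. We apply \eqref{taylor} with $\zeta=z_h$, Taylor's formula for $\Psi$, and \eqref{elastic} with $\delta=r$. This gives
$$
F(g)-F(h)-\int\mu_hu\ge\int R_{z_h}(g)-Cr^{-p}\|Du\|_2^2-Cr^{-2-p}\|u\|_2^2 .
$$
The claim follows from \eqref{basic} and Lemma~\ref{lm:coercive}.
\end{proof}

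The initial profile need not be regular, even when it is smooth. The next lemma takes the place of \eqref{convex} at $h_0$.

\begin{lemma}\label{lm:lsc}
Assume that
\begin{equation}\label{data}
h_0\in H^2_\#\cap W^{1,\infty}_\#\ \text{ if }p=2,\qquad h_0\in W^{4,p}_\#\ \text{ if }1<p<2 .
\end{equation}
Then $F(h_0)-F(g)\le o(1)\,y^{(2-p)/3}$ as $y:=\|g-h_0\|_{-1}\to0$, uniformly for $g\in\K$.
\end{lemma}

\begin{proof}
For $p=2$ this is lower semicontinuity. Let $p<2$, write $h=h_0$, $H=H_h$, $z=z_h$, and let the constants depend on $h_0$. We have $h\in C^2_\#$ and $H\in W^{2,p}_\#$. Multiplying $\Delta H$ by $(H^2+s)^{(p-2)/2}H$ and letting $s\to0^+$, we find $|H|^{p/2}\operatorname{sign}H\in H^1_\#$. Hence $\omega:=|z|^{p'/2}\operatorname{sign}z\in H^1_\#$.

Let $\zeta:=z*\rho_\lambda$ with $\lambda\le1$, so that $\|D^j\zeta\|_\infty\le C_j\lambda^{-j}$. At a fixed point $x$, the expression $R_s(h)(x)$ is a convex function of $s\in\R$, bounded by $C\bigl||s|^{p'/2}\operatorname{sign}s-\omega(x)\bigr|^2$. By Jensen's inequality,
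$$
\int R_\zeta(h)\le C\sup_{|e|\le\lambda}\|\omega(\cdot-e)-\omega\|_2^2\le C\lambda^2 .
$$
Since $N'_h$ is Lipschitz, $N'_hD\zeta$ differs by a uniformly bounded field from $(N'_h*\rho_\lambda)D\zeta$, whose $C^2$ norm is at most $C\lambda^{-3}$. If $r^p\le\lambda$, then \eqref{taylor} and \eqref{elastic} give
$$
F(h)-F(g)\le-\int R_\zeta(g)+C\bigl(\lambda^2+\lambda^{-3}y+\|Du\|_2+r^{-p}\|Du\|_2^2\bigr).
$$
By Young's inequality and Lemma~\ref{lm:coercive}, the right-hand side is at most
$$C\bigl(\lambda^2+\lambda^{-3}y+r^p+r^{-4-p}y^2\bigr).$$
The choice $\lambda=y^{1/5}$, $r=y^{1/(2+p)}$ yields $F(h)-F(g)\le Cy^{1/3}$. This suffices because $p>1$.
\end{proof}

\subsection{The case $p>2$}
Now the lower bound in \eqref{R} degenerates where $\zeta$ vanishes.

\begin{definition}\label{def:nd}
A regular profile $h$ is \emph{nondegenerate} if $D^2\Psi(Dh(x))$ is positive definite at every point $x$ such that $z_h(x)=0$ and $Dz_h(x)=0$.
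\end{definition}

Recall that $z_h\in C^1_\#$ by Lemma~\ref{lm:z}. If $\psi$ is elliptic, that is, $D^2\psi(\nu)$ is positive definite on $\nu^\perp$ for all $\nu$, then every regular profile is nondegenerate. If $0$ is a regular value of $z_h$, no condition on $\psi$ is required.

\begin{proposition}\label{pr:convex2}
Let $h_0$ be nondegenerate and $M>0$. There exist $\sigma,c,C>0$, depending also on $h_0$ and $M$, with the following property. If
$$\|H_g\|_p,\ \|H_h\|_p,\ S(h)\le M\quad\text{and}\quad\|g-h_0\|_{-1},\ \|h-h_0\|_{-1}\le\sigma,$$
then $h$ is nondegenerate, $\kappa(h)\le C$, and
\begin{equation}\label{convex2}
F(g)\ge F(h)+\int\mu_hu+c\|Du\|_2^2-C\|u\|_{-1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=z_h$ and $z_0=z_{h_0}$. The bound on $\kappa(h)$ is Lemma~\ref{lm:kappa}(i). By Lemma~\ref{lm:pmc} and Remark~\ref{rm:compact}, the $C^1$ norms of $g-h_0$, $h-h_0$, and $z-z_0$ tend to zero with $\sigma$. In particular, $h$ is nondegenerate for small $\sigma$.

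By compactness there is $c_0>0$ such that $D^2\Psi(Dh_0)\ge10c_0I$ in $O:=\{|z_0|+|Dz_0|<2\delta\}$ for all small $\delta$. Let $\chi$ be a smooth cut-off function, equal to $1$ outside $O$ and supported in $\{|z_0|+|Dz_0|>\delta\}$. We first fix $\delta$ small and then $\sigma$. From \eqref{taylor} and \eqref{elastic} we get
\begin{equation}\label{c2a}
F(g)-F(h)-\int\mu_hu\ge\int R_z(g)+2c_0\|Du\|_2^2-C\|\chi Du\|_2^2-C\|u\|_2^2 .
\end{equation}
Cover the support of $\chi$ by finitely many squares, on each of which one of $|z_0|$, $|\partial_1z_0|$, $|\partial_2z_0|$ is bounded away from zero. The same is true of $z$ if $\sigma$ is small. By Fubini's theorem, $|\{|z|<s\}\cap\operatorname{supp}\chi|\le Cs$ for all $s>0$. Since $\vartheta:=\frac{p-2}{p-1}<1$, it follows that $\|\chi^2|z|^{-\vartheta}\|_q\le C$ for some $q>1$.

By \eqref{R}, $R_z(g)\ge c|z|^\vartheta|H_g-K_g|^2$. Testing $H_g-H_h$ with $\chi^2u$ and using \eqref{basic} and \eqref{KK}, we obtain, for every $\eta>0$,
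\begin{align*}
\|\chi Du\|_2^2&\le C\int\chi^2|H_g-K_g||u|+C\|Du\|_2\|u\|_2\\
&\le\eta\int R_z(g)+\eta\|Du\|_2^2+C_\eta\|u\|_{2q'}^2 .
\end{align*}
We insert this in \eqref{c2a}. As $H^1_\#$ embeds compactly into $L^{2q'}$, we have $\|u\|_{2q'}\le\eta'\|Du\|_2+C_{\eta'}\|u\|_{-1}$ for every $\eta'>0$, and \eqref{convex2} follows.
\end{proof}

\subsection{Consequences for the evolution}
Adding the inequalities above at $g$ and at $h$, we are led to the condition
\begin{equation}\label{mono}
\kappa(g),\kappa(h)\le\frac1r,\qquad\int(\mu_g-\mu_h)u\ge cr^{-p}\|Du\|_2^2-Cr^{-4-p}\|u\|_{-1}^2 .
\end{equation}
For $p\le2$ its second part follows from the first. The next two lemmas hold for all $p>1$, with constants depending on those in \eqref{mono}.

\begin{lemma}\label{lm:step}
Assume \eqref{mono} and $v:=u/\tau=\Div(A_hD\mu_g)$. Then
$$
S(g)^2-S(h)^2+c\tau r^{-p}\|Dv\|_2^2\le C\tau r^{-4-p}S(g)^2 .
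$$
\end{lemma}

\begin{proof}
Write $S=S(g)$, which is comparable to $\|v\|_{-1}$. We have
$$
2\int(\mu_g-\mu_h)v\le S(h)^2-\int A_hD\mu_g\cdot D\mu_g\le S(h)^2-S^2+C\tau\int|Dv||D\mu_g|^2 .
$$
By Lemma~\ref{lm:grad} and $S\le r^{-1-p}$, the last integral is at most
$$
C\bigl(r^{-1}S^2\|Dv\|_2+S^{3/2}\|Dv\|_2^{3/2}\bigr)\le\eta r^{-p}\|Dv\|_2^2+C_\eta r^{-4-p}S^2 .
$$
It remains to use \eqref{mono} and to take $\eta$ small.
\end{proof}

\begin{lemma}\label{lm:gronwall}
Let $g,h$ be solutions with values in $\K$ on a compact time interval. Assume that $\kappa(h(t))$ is bounded and that $\|D\partial_th\|_2$ is square integrable. Then $y(t)^2:=\|g(t)-h(t)\|_{h(t)}^2$ is absolutely continuous, and
$$
(y^2)'\le C\bigl(r^{-4-p}+r^{2+p}\|D\partial_th\|_2^2\bigr)y^2
$$
at a.e.\ time at which \eqref{mono} holds, with $r=r(t)$.
\end{lemma}

\begin{proof}
Let $-\Div(A_hD\phi)=u$. Then $D\phi$ is bounded by Lemma~\ref{lm:grad}, and
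$$
y^2(t)-y^2(s)=\langle u(t)-u(s),\phi(t)+\phi(s)\rangle-\int(A_{h(t)}-A_{h(s)})D\phi(t)\cdot D\phi(s).
$$
Thus $y^2$ is absolutely continuous, and the two equations give
$$
\frac12(y^2)'=-\int(\mu_g-\mu_h)u-\int(A_g-A_h)D\mu_g\cdot D\phi-\frac12\int\partial_tA_hD\phi\cdot D\phi .
$$
Set $X:=r^{3+p}\|D\partial_th\|_2$. By Lemma~\ref{lm:grad}, the last two terms are bounded by
\begin{multline*}
C\bigl(r^{-1-p}\|Du\|_2+r^{-3-p}Xy\bigr)\bigl(r^{-1}y+y^{1/2}\|Du\|_2^{1/2}\bigr)\\
\le\eta r^{-p}\|Du\|_2^2+C_\eta r^{-4-p}(1+X^2)y^2 .
\end{multline*}
We conclude by \eqref{mono}.
\end{proof}

\section{Existence and uniqueness of the evolution}\label{sec:existence}

\subsection{The case $1<p\le2$}
The energy alone does not keep the solutions of \eqref{pin} away from the gradient constraint. We therefore solve a penalized problem, and then use Proposition~\ref{pr:convex} to show that its solution also solves \eqref{pin}.

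\begin{theorem}\label{th:discrete}
Assume \eqref{data}. For every small $\delta>0$ there is $T_\delta>0$ with the following property. If $\tau\le t_i\le T_\delta$, then \eqref{pin} has exactly one solution $h_i$. It is regular, belongs to $\K$, and satisfies
\begin{equation}\label{discrete}
v_i:=\frac{h_i-h_{i-1}}\tau=\Div(A_{h_{i-1}}D\mu_{h_i}),\quad\|H_{h_i}\|_\infty\le\frac1{2r_i},\quad S(h_i)\le\delta r_i^{-1-p},
\end{equation}
where $r_i:=r_\delta(t_i)$ and $r_\delta(t):=\delta^{-1}t^{1/(4+p)}$.
\end{theorem}

\begin{proof}
We argue by induction on $i$. Set $r:=r_i$ and $\ell:=\delta r=t_i^{1/(4+p)}$; we may assume $r\le1$. The constants $C$ do not depend on $\delta$. The symbol $o(\cdot)$ refers to the limit $T_\delta\to0$ with $\delta$ fixed, and is uniform in $i$ and $\tau$. By \eqref{data} and Poincar\'e's inequality, $Dh_0$ has vanishing mean oscillation. Let $g$ minimize
$$
F(g)+P(g)+\frac1{2\tau}\|g-h_{i-1}\|_{h_{i-1}}^2,\qquad P(g):=r^{-p}\int(r|H_g|-1)_+^4J_g ,
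$$
over $\K$. It exists by the direct method.

\smallskip\noindent{\bf Step 1.} Set
$$
D:=P(g)+\frac1{2\tau}\|g-h_{i-1}\|_{h_{i-1}}^2+\sum_{j<i}\frac1{2\tau}\|h_j-h_{j-1}\|_{h_{j-1}}^2,\qquad y:=\|g-h_0\|_{-1}.
$$
We claim that
\begin{equation}\label{small}
D=o(\ell^{2-p}),\qquad y=o(\ell^3).
\end{equation}
If $i\ge2$, then $P(h_{i-1})=0$ because $r_i\le2r_{i-1}$. The same holds if $i=1$ and $p<2$, since $H_{h_0}$ is bounded. In these cases $D\le F(h_0)-F(g)$.

If $i=1$ and $p=2$, we compare with $k:=h_0*(2\rho_\ell-\rho_\ell*\rho_\ell)$. Since $|D^2h_0|^2$ is integrable, $\|D^2k\|_\infty=o(1/\ell)$ and $\|Dk-Dh_0*\rho_\ell\|_\infty=o(1)$. Thus $k\in\K$ and $P(k)=0$. Moreover $k\to h_0$ in $H^2$, so $F(k)\to F(h_0)$. The Fourier multiplier of $h_0\mapsto h_0-k$ is $O(\min\{1,|\ell\xi|^4\})$, whence $\|k-h_0\|_{-1}^2=o(\ell^6)=o(\tau)$.

In all cases, $D\le F(h_0)-F(g)+o(\ell^{2-p})$ and $y^2\le Ct_iD$. In particular $y=o(1)$. Writing $D=e\,\ell^{2-p}$, we have $y^2\le Ce\,\ell^6$. Lemma~\ref{lm:lsc} gives $e\le o(1)(1+e^{(2-p)/6})$, and \eqref{small} follows.

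\smallskip\noindent{\bf Step 2.} We show that the inequality constraints are inactive. Since $P(g)=o(r^{2-p})$, the mean of $|rH_g|^4$ over any ball of radius $r$ is at most $16$. By Lemma~\ref{lm:pmc}, $g\in W^{2,4}_\#$ and $[Dg]_{1/2}\le Cr^{-1/2}$. Let $\xi_x$ be the mean of $Dh_0$ over $B_{2r}(x)$. For $\theta\in(0,1)$ we have, in $B_r(x)$,
\begin{align*}
|Dg-\xi_x|&\le|Dg-Dg*\rho_{\theta r}|+|D(g-h_0)*\rho_{\theta r}|+|Dh_0*\rho_{\theta r}-\xi_x|\\
&\le C\theta^{1/2}+C(\theta r)^{-3}y+\theta^{-2}o(1).
\end{align*}
As $\theta$ is arbitrary, \eqref{small} yields
\begin{equation}\label{flat}
\sup_x\|Dg-\xi_x\|_{L^\infty(B_r(x))}=o(1).
\end{equation}
In particular $\|Dg\|_\infty<\Lambda$. Also $g>m$, by \eqref{basic}.

\smallskip\noindent{\bf Step 3.} We show that the penalization is inactive. Set
$$f_r(s):=\tfrac1p|s|^p+r^{-p}(r|s|-1)_+^4,\quad z:=J_gf_r'(H_g),\quad G:=f_r(H_g)N_g+D\Psi(Dg).$$
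Then $z\in L^{4/3}$ and $|G|\le C_r(1+|z|^{4/3})$. By Step 2 and \eqref{elastic}, the Euler--Lagrange equation reads
\begin{equation}\label{EL}
\int\bigl(-z\Div(N'_gD\varphi)+G\cdot D\varphi\bigr)=\int(\mu-W_g)\varphi\qquad\text{for all }\varphi\in W^{2,4}_\#.
\end{equation}
Here $\mu\in H^1_\#$ solves $\Div(A_{h_{i-1}}D\mu)=(g-h_{i-1})/\tau$, with $\int\mu=\int W_g$.

Since $N'_g\in W^{1,4}$, the operator $\Div(N'_gD\,\cdot)$ maps $W^{2,4}_\#$ onto the $L^4$ functions with zero mean. Furthermore, $\|D\varphi\|_\infty\le C_{g,q}\|\Div(N'_gD\varphi)\|_q$ for $q>2$. By duality, $z\in L^s$ for all $s<2$. The surjectivity also shows that \eqref{EL} determines $z$ up to a constant, so the $W^{1,s}$ theory for equations in divergence form applies to $z$. We obtain successively $G\in L^{4/3}$, $z\in W^{1,4/3}\subset L^4$, $G\in L^3$, and $z\in W^{1,3}$.

We claim that $\|D\mu\|_2\le C\delta r^{-1-p}$. If $i=1$, then $\|D\mu\|_2^2\le CD/\tau=o(\ell^{-2-2p})$. If $i\ge2$, minimality and \eqref{convex} at $h_{i-1}$ give, with $u=g-h_{i-1}$,
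$$
\frac c\tau\|u\|_{-1}^2\le F(h_{i-1})-F(g)\le CS(h_{i-1})\|u\|_{-1}+\frac{C\delta^{4+p}}\tau\|u\|_{-1}^2 .
$$
For small $\delta$ this implies $\|D\mu\|_2\le CS(h_{i-1})$, which proves the claim. By \eqref{flat} and Lemma~\ref{lm:z}(i), $\|H_g\|_\infty\le1/(2r)$. Therefore $z=z_g$, $\mu=\mu_g$, and $\kappa(g)\le1/r$.

Let $\Phi$ be the functional in \eqref{pin}. From \eqref{convex} at $g$ and the equation for $\mu$ we get
$$
\Phi(k)\ge\Phi(g)+\frac{c-C\delta^{4+p}}\tau\|k-g\|_{-1}^2\qquad\text{for all }k\in\K .
$$
Hence $h_i:=g$ is the only solution of \eqref{pin}.

\smallskip\noindent{\bf Step 4.} It remains to estimate $S_i:=S(h_i)$. For $2\le j\le i$, Lemma~\ref{lm:step} with $r=r_{j-1}$ gives
\begin{equation}\label{recursion}
S_j^2-S_{j-1}^2+c\tau r_j^{-p}\|Dv_j\|_2^2\le\frac{C\delta^{4+p}}jS_j^2 .
\end{equation}
Thus $S_i\le CS_j$ for $i/2\le j\le i$. By \eqref{small},
$$t_iS_i^2\le C\sum_{j=1}^i\tau S_j^2\le CD=o(\ell^{2-p}).$$
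This means that $S_i=o(r^{-1-p})$, which closes the induction.
\end{proof}

\begin{theorem}\label{th:main}
Let $1<p\le2$ and let $h_0>0$ satisfy \eqref{data}. There is $T>0$ such that, as $\tau\to0$, $h^\tau$ converges uniformly in $Q\times[0,T]$ to a solution $h$ of \eqref{i1} with initial datum $h_0$. It satisfies
\begin{equation}\label{class}
\kappa(h)^{4+p}\in L^1_{\rm loc}((0,T]),\qquad\lim_{t\to0^+}\int_t^{2t}\kappa(h(s))^{4+p}\,ds=0 ,
\end{equation}
and it is the only solution with datum $h_0$ in this class. If $p=2$, every solution satisfies \eqref{class}, so that $h$ is the only solution with datum $h_0$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Fix a small $\delta_0$ and let $T:=T_{\delta_0}/4$. By \eqref{energy} and \eqref{basic}, every sequence $\tau\to0$ has a subsequence along which $h^\tau\to h$ uniformly and weakly in $H^1(0,2T;H^{-1}_\#)$. If $t_i\to t>0$, then \eqref{discrete} and Remark~\ref{rm:compact} show that $h(t)$ is regular, that $h_i,h_{i-1}\to h(t)$ in $C^1$, and that $\mu_{h_i}\rightharpoonup\mu_{h(t)}$ in $H^1$. The bounds are locally uniform in $t>0$, so we may pass to the limit in the equation in \eqref{discrete}. We have $\mu_h\in L^2(0,T;H^1_\#)$, by \eqref{energy} and because $0\le\int\mu_h=\int W_h\le C$.

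The norms $\|H_{h(t)}\|_p$ are bounded. If $p=2$, difference quotients and \eqref{basic} give $\|D^2h\|_2\le C\|H_h\|_2$. If $p<2$, then $h_0\in C^1$, and \eqref{flat} implies $h\in C([0,T];C^1_\#)$. The coefficients of the equation $-N'_h:D^2h=H_h$ are then equicontinuous, and the Calder\'on--Zygmund estimate bounds $\|D^2h\|_p$. Hence $h$ is a solution.

The discrete evolution does not depend on $\delta$. Thus \eqref{discrete} and the sum of the inequalities \eqref{recursion} give, for all $\delta\le\delta_0$ and $0<t\le\min\{T,T_\delta/4\}$,
\begin{equation}\label{limit}
\kappa(h(t))\le\frac1{r_\delta(t)},\qquad\int_t^{2t}r_\delta(s)^{2+p}\|D\partial_th(s)\|_2^2\,ds\le C\delta^2 .
\end{equation}
In particular, \eqref{class} holds.

\smallskip\noindent{\bf Step 2.} Let $g$ be another solution with datum $h_0$ satisfying \eqref{class}. Enlarge $\K$ so that it contains all the profiles $g(t)$. We apply Lemma~\ref{lm:gronwall} with $r:=\min\{r_\delta,1/\kappa(g)\}$. By \eqref{limit},
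$$
y^2(2t)\le y^2(t)\exp\Bigl(C\delta^2+C\int_t^{2t}\kappa(g)^{4+p}\,ds\Bigr)\le\frac32y^2(t),
$$
if we first choose $\delta$ small and then $t$ small. On the other hand $y^2(t)\le Ct$, because $g-h\in H^1(0,T;H^{-1}_\#)$. Hence $y^2(t)\le C(3/4)^jt$ for every $j$, and $y$ vanishes near $t=0$. By Lemma~\ref{lm:gronwall} again, it vanishes in $[0,T]$. This proves uniqueness, and with it the convergence of the whole family $h^\tau$.

Finally, let $p=2$ and let $g$ be any solution. Lemma~\ref{lm:kappa}(ii) gives $\kappa(g)^6\le C(1+S(g)^2)\in L^1(0,T)$, which implies \eqref{class}.
\end{proof}

\subsection{The case $p>2$}

\begin{theorem}\label{th:large}
Let $p>2$ and let $h_0$ be regular and nondegenerate. There is $T>0$ such that, for any choice of minimizers in \eqref{pin}, $h^\tau$ converges uniformly in $Q\times[0,T]$ to a solution $h$ with
$$S(h)\in L^\infty(0,T),\qquad \partial_th\in L^2(0,T;H^1_\#).$$
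Every solution $g$ with datum $h_0$ and $S(g)\in L^\infty$ coincides with $h$ as long as both are defined.
\end{theorem}

\begin{proof}
Problem \eqref{pin} has solutions by \cite[Theorem 2.2]{FFLM}. By \eqref{energy} and Lemma~\ref{lm:pmc}, they are close to $h_0$ in $C^1$ for small $t_i$, so the inequality constraints are inactive. In this situation $|H_{h_i}|^{p-2}H_{h_i}\in W^{1,q}_\#$ for all $q<\infty$, see Step 1 in the proof of \cite[Theorem 3.11]{FFLM}. Thus $h_i$ is regular and satisfies the equation in \eqref{discrete}.

Set $S_i:=S(h_i)$ and $M_1:=S_0+1$. We use Proposition~\ref{pr:convex2} with a large $M$, and take $T$ so small that $\|h_i-h_0\|_{-1}\le\sigma$ for $t_i\le2T$. Suppose that $S_{i-1}\le M_1$. Minimality and \eqref{convex2} at $h_{i-1}$ give $\|v_i\|_{h_{i-1}}\le4M_1$ for small $\tau$. Hence $S_i\le C(\Lambda)M_1$, and we may assume that $M$ was chosen larger than this number. Then \eqref{mono} holds for $h_i,h_{i-1}$ with a fixed $r$, and Lemma~\ref{lm:step} yields
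$$
S_i^2-S_{i-1}^2+c\tau\|Dv_i\|_2^2\le C\tau .
$$
If $T$ is small, it follows by induction that $S_i\le M_1$ and $\sum_{j\le i}\tau\|Dv_j\|_2^2\le C$ for $t_i\le2T$. As in the previous proof, a subsequence converges to a solution $h$ with the stated bounds. Each $h(t)$ is nondegenerate by Proposition~\ref{pr:convex2}.

Let $g$ be as in the statement and enlarge $\K$ accordingly. Suppose that $g(t_*)=h(t_*)$. Proposition~\ref{pr:convex2}, with $h(t_*)$ in place of $h_0$, gives \eqref{mono} with a fixed $r$ for a.e.\ $t$ close to $t_*$. By Lemma~\ref{lm:gronwall}, $g=h$ in a right neighborhood of $t_*$. Since the coincidence set is closed, uniqueness follows, and so does the convergence of the whole family.
\end{proof}

\section{Nonuniqueness for a nonconvex surface density}\label{sec:non}

\begin{theorem}\label{th:non}
Let $p=3$ and $\mathbf w_0=0$. Let $\psi$ be smooth away from the origin, and assume that $q\mapsto\psi(-q,0,1)$ is even and has negative second derivative at $0$. Then there exist a regular profile $h_0$, a time $T>0$, and a continuum of solutions of \eqref{i1} in $[0,T]$ with datum $h_0$ and $S(h)\in L^\infty(0,T)$. Any two of them differ at every $t\in(0,T]$.
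\end{theorem}

An admissible density is $\psi(\xi)=|\xi|+2\xi_3^2/|\xi|$. The solutions will depend only on $x_1$, and $|H|$ will be comparable to $x_1^2+t$ near $x_1=0$. The regularization is so weak there that the nonconvexity of $\psi$ produces growth rates much larger than $1/t$.

In this section $x$ stands for $x_1$, primes denote $x$-derivatives, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(0,1)$. We have $\E=0$. After a dilation, which multiplies $\psi$ by a constant, we may assume $b=4$. We write
$$\Psi(q):=\psi(-q,0,1),\qquad\gamma:=-\Psi_{qq}(0)>0,\qquad\beta(q):=J(q)^{-8}.$$
We look for $h=d+Y'$, where $d$ is a large constant and $Y$ is odd about $x=0$ and even about $x=1$. With $q:=Y''$, a direct computation gives $z_h=-J^3\beta|q'|q'$ and $\mu_h=-\Sigma'$, where
$$
\Sigma:=-(\beta(q)|q'|q')'+\tfrac13\beta_q(q)|q'|^3+\Psi_q(q).
$$
Therefore \eqref{i1} follows from
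\begin{equation}\label{oned}
J(q)Y_t+\Sigma''=0 .
\end{equation}
Let $\V\subset C^2([0,1])$ be the Hilbert space of all $V\in W^{3,1}(0,1)$ such that $V(0)=V''(0)=V'(1)=0$ and $\|V\|_\V:=\|(1-x)^{1/4}V'''\|<\infty$. Define $\mathcal P(Y)\in\V'$ by
\begin{equation}\label{P}
\langle\mathcal P(Y),V\rangle:=\int_0^1J(q)Y_tV+\bigl(\tfrac13\beta_q(q)(q')^3+\Psi_q(q)\bigr)V''+\beta(q)(q')^2V'''\,dx .
\end{equation}
If $\mathcal P(Y)=0$ and $q'\ge0$ in $(0,1)$, then the reflected function satisfies \eqref{oned} in the sense of distributions. Indeed, it suffices to use test functions with the symmetries of $Y$, and these belong to $\V$.

\subsection{An approximate solution}
Fix $0\ne\varphi\in C_c^\infty(1,2)$ and $\alpha>0$ so small that
\begin{equation}\label{hardy}
6\alpha\int_1^2x^2|\varphi'''|^2\,dx<\gamma\int_1^2|\varphi''|^2\,dx .
\end{equation}
Fix $\sigma>\Psi_q(1)$. In a left neighborhood of $x=1$, let $q_0$ be the strictly increasing solution of
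$$
\tfrac23\beta(q_0)(q_0')^3=\Psi(q_0)-\Psi(1)+\sigma(1-q_0),\qquad q_0(1)=1 .
$$
There $q_0'$ is comparable to $(1-x)^{1/2}$, and differentiation shows that $\Sigma\equiv\sigma$. Extend $q_0$ smoothly to $[0,1)$, with $q_0'>0$ in $(0,1)$ and $q_0=\alpha x^3+x^5$ near $0$. Let $Y_0\in\V$ satisfy $Y_0''=q_0$. Then $h_0:=d+Y_0'$ is regular. It violates Definition~\ref{def:nd} exactly on the lines $x_1\in2\mathbb Z$.

Equation \eqref{oned}, with $q'$ in place of $|q'|$, determines a formal power series $\sum_jt^jY_j$. The coefficients $Y_j$, $j\ge1$, are smooth and odd, and they vanish in a fixed neighborhood of $x=1$. Near $0$,
$$
Y_1=(216\alpha^2+6\gamma\alpha)x+(3600\alpha+20\gamma)x^3+O(x^5).
$$
By Borel's lemma there is $\bar Y$ with this Taylor series at $t=0$, such that $\bar Y-Y_0$ is smooth, odd, and zero near $x=1$. Then $\mathcal P(\bar Y)$ is a smooth function which vanishes to infinite order at $t=0$.

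Let $\bar q:=\bar Y''$ and $\bar J:=J(\bar q)$. The linearization of $\mathcal P$ at $\bar Y$ is
$$
\LL U=\bar JU_t+\mathcal HU+\theta U'',\qquad\langle\mathcal HU,V\rangle=\QQ_t(U,V):=\int_0^1aU'''V'''+kU''V''\,dx,
$$
where
$$
a=2\beta(\bar q)\bar q',\quad k=\Psi_{qq}(\bar q)+\tfrac13\beta_{qq}(\bar q)(\bar q')^3-\bigl(\beta_q(\bar q)(\bar q')^2\bigr)',\quad\theta=J_q(\bar q)\bar Y_t .
$$
The coefficients are bounded, and they are smooth and even in $x\in(-1,1)$. Near $x=1$ they do not depend on $t$, and $\theta=0$ there. For small $t$, $a$ is comparable to $(x^2+t)(1-x)^{1/2}$. For $x\le1/2$,
\begin{equation}\label{coeff}
a=6\alpha x^2+a_1t+O((x^2+t)^2),\qquad k=-\gamma+O(x^2+t),\qquad\theta=O(x^2),
\end{equation}
with $a_1=2Y_1'''(0)>0$. The remainders keep their order under $x\partial_x$ and $t\partial_t$.

Given a small $T$, let $e(x):=\varphi(T^{-1/3}x)$. By \eqref{hardy} and \eqref{coeff},
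\begin{equation}\label{negative}
T\QQ_T(e,e)\le-cT^{-1/3}\|e\|^2 .
\end{equation}

\subsection{The linearized equation}
We show that $\LL U=f$ has a solution which vanishes to high order at $t=0$ and for which $\langle\bar JU(T),e\rangle$ takes any prescribed value. By duality this amounts to an estimate for
$$\LL^*v:=-(\bar Jv)_t+\mathcal Hv+(\theta v)''.$$
Let $\mathcal T$ be the space of all $v\in H^1(0,T;\V)$ such that $\LL^*v\in L^2(0,T;L^2)$, $v=0$ near $t=0$, and $v(T)\in\R e$.

\begin{lemma}\label{lm:carleman}
For every large integer $n$ there is $T_n>0$ such that, if $T\le T_n$ and $v\in\mathcal T$, then
$$
\int_0^Tt^{2n+1}\|v\|_\V^2\,dt+T^{2n}\|v(T)\|^2\le C\int_0^Tt^{2n}\|\LL^*v\|^2\,dt ,
$$
with $C$ independent of $n$ and $T$.
\end{lemma}

\begin{proof}
Set $V:=t^nv$ and $G:=t^n\LL^*v$. Then
\begin{equation}\label{adjoint}
G=-\bar JV_t+\frac nt\bar JV+\mathcal HV+\mathcal BV,\qquad|\mathcal BV|\le C(|V|+x|V'|+x^2|V''|).
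\end{equation}
Since $\mathcal HV\in L^2$, we have $V(t)\in H^6(0,\frac12)$ for a.e.\ $t$. This justifies the integrations by parts below. Define
\begin{align*}
Z&:=\|V\|^2+\|xV'\|^2+\|x^2V''\|^2+\int_0^1x^4a|V'''|^2\,dx+\frac nt\|x^2V\|^2,\\
\mathcal D&:=t\|V_t\|^2+\frac nt\|V\|^2+t\int_0^{1/2}|V'''|^2\,dx,\\
\mathcal R&:=Z+\int_0^{1/2}(x^2+t)^2|V'''|^2\,dx .
\end{align*}
Hardy's inequality and the bound $(x^2+t)^2\le C(t^{4/3}+t^{-2/3}x^6)$ give
\begin{equation}\label{error}
\int_0^1(x^2+t)|V''|^2\,dx\le C\mathcal R,\qquad\mathcal R\le Ct^{1/3}\Bigl(\mathcal D+\frac Zt\Bigr).
\end{equation}

\noindent{\bf Step 1.} Let $\omega$ be smooth and positive in $(0,1]$, with $\omega=x^4$ near $0$ and $\omega=1$ near $1$. Interpolation on dyadic intervals and the compactness of $W^{3,1}(\frac12,1)\subset H^2(\frac12,1)$ yield
$$
\|xV'\|^2+\|x^2V''\|^2\le\eta\int_0^1x^6(1-x)^{1/2}|V'''|^2\,dx+C_\eta\|V\|^2
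$$
for every $\eta>0$. By Leibniz's rule and Young's inequality,
\begin{multline*}
\QQ_t(V,\omega V)\ge c\int_0^1x^4a|V'''|^2\,dx\\-C\int_0^1(x^2+t)\bigl(x^2|V''|^2+|V'|^2+x^{-2}V^2\bigr)dx .
\end{multline*}
To treat the terms containing the factor $t$, we use $\|xV''\|^2\le\|x^2V''\|\|V''\|$ and $\|V/x\|^2\le4\|V'\|^2\le4\|V\|\|V''\|$. We obtain
$$
\QQ_t(V,\omega V)+\frac n{2t}\langle\bar JV,\omega V\rangle\ge cZ-C\|V\|^2-Ct^2\|V''\|^2 .
$$
Now multiply \eqref{adjoint} by $\omega V/t$ and integrate. The term with $V_t$ produces a boundary term bounded by $CT^{-1}\|x^2V(T)\|^2\le C\|V(T)\|^2$. It also produces an integrand bounded by $Ct^{-2}\|x^2V\|^2$, which is absorbed for large $n$. Using Young's inequality for $G$ and $\mathcal BV$, we get
\begin{equation}\label{first}
\int_0^T\frac Zt\,dt\le C\int_0^T\Bigl(\frac{\mathcal D}n+\mathcal R+\|G\|^2\Bigr)dt+C\|V(T)\|^2 .
\end{equation}

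\noindent{\bf Step 2.} Let $\chi$ be smooth, with $\chi=x$ in $[0,\frac14]$ and support in $[0,\frac12)$. We multiply \eqref{adjoint} by $XV:=tV_t+\frac13\chi V'$. Integrating by parts in $x$, we find
\begin{multline*}
\langle\mathcal HV,XV\rangle=\frac12\frac d{dt}\bigl(t\QQ_t(V,V)\bigr)+O(Z)\\
+\int_0^{1/2}\Bigl(\frac a3-\frac{ta_t}2-\frac{xa'}6\Bigr)|V'''|^2-\Bigl(\frac{tk_t}2+\frac{xk'}6\Bigr)|V''|^2\,dx .
\end{multline*}
The contribution of the term $6\alpha x^2$ in \eqref{coeff} cancels. Thus the last integral equals
$$-\frac{a_1t}6\int_0^{1/2}|V'''|^2\,dx+O(\mathcal R).$$
Since $(\chi\bar J)'\ge1$ in $[0,\frac14]$, we also have
$$
\frac nt\langle\bar JV,XV\rangle\le\frac n2\frac d{dt}\langle\bar JV,V\rangle-\frac n{6t}\|V\|^2+Cn\|V\|^2+CZ .
$$
Finally, by Young's inequality,
$$
\langle-\bar JV_t+\mathcal BV-G,XV\rangle\le-\frac t2\|V_t\|^2+C\frac Zt+C\|G\|^2 .
$$
The three left-hand sides add up to zero. We integrate in time and use \eqref{negative}, obtaining
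\begin{equation}\label{second}
c\int_0^T\mathcal D\,dt+(cT^{-1/3}-Cn)\|V(T)\|^2\le C\int_0^T\Bigl(\frac Zt+\mathcal R+\|G\|^2\Bigr)dt .
\end{equation}
Choose first $n$ large and then $T$ small. Then \eqref{error}, \eqref{first}, and \eqref{second} give
$$\int_0^T\Bigl(\mathcal D+\frac Zt\Bigr)dt+\|V(T)\|^2\le C\int_0^T\|G\|^2dt.$$
This proves the lemma, because $t\|V\|_\V^2\le C(\mathcal D+Z)$.
\end{proof}

From now on, functions are extended by zero for $t<0$, and $H^s(X)$ stands for $H^s((-\infty,T);X)$. With this convention the constants in embedding and product estimates do not depend on $T\le1$. Let
\begin{gather*}
\mathcal A:=L^\infty\cap H^2\bigl(L^2((1-x)^{3/2}dx)\bigr),\\
\mathcal X:=\{U\in H^2(\V)\cap H^{5/2}(L^2):(1-x)^{-1/2}U'''\in\mathcal A\}.
\end{gather*}
Let $\mathcal Y\subset H^{3/2}(L^2)+H^2(\V')$ be the space of functionals
$$V\mapsto\int_0^1f_0V+(1-x)f_1V'''\,dx,\qquad f_0\in H^{3/2}(L^2),\quad f_1\in\mathcal A,$$
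with the quotient norm. For $V\in\V$ we have
\begin{equation}\label{lower}
\int_0^1f_2V''\,dx=\int_0^1\Bigl(\int_x^1f_2\Bigr)V'''\,dx .
\end{equation}
By Hardy's inequality, this functional belongs to $\mathcal Y$ whenever $f_2\in L^\infty\cap H^2(L^2)$.

\begin{lemma}\label{lm:inverse}
There is an integer $j_0$ with the following property. For large $n$ and $T\le T_n$ there is a linear map $(f,s)\mapsto U=:\mathcal S(f,s)$, defined on $t^{n+1}\mathcal Y\times\R$, such that $\LL U=f$, $\langle\bar JU(T),e\rangle=s$, and
$$
\|t^{j_0-n}U\|_{\mathcal X}\le C_n\|t^{-n-1}f\|_{\mathcal Y}+C_{n,T}|s| .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:carleman} and Riesz's theorem there is $U$, depending linearly on $(f,s)$, such that
\begin{equation}\label{veryweak}
\int_0^T\langle U,\LL^*v\rangle\,dt=\int_0^T\langle f,v\rangle\,dt-s\frac{\langle v(T),e\rangle}{\|e\|^2}\qquad\text{for all }v\in\mathcal T,
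\end{equation}
and $\|t^{-n}U\|_{L^2(L^2)}\le M:=C\|t^{-n-1}f\|_{\mathcal Y}+C_{n,T}|s|$. We show that parabolic regularity costs only a fixed power of $t$.

Fix $t_0\le T$. Extend the coefficients from $[t_0/4,t_0]$ to $t\in\R$ by composing them with $t_0\vartheta(t/t_0)$. Here $\vartheta:\R\to[\frac18,2]$ is a fixed smooth function, equal to the identity on $[\frac14,1]$ and constant for large $|t|$. We have $a\ge ct_0(1-x)^{1/2}$ and $\|V''\|\le C\|V\|_\V^{4/5}\|V\|^{1/5}$. Hence, for $\lambda:=Ct_0^{-4}$,
$$
\int_\R\langle(\LL+\lambda)V,V\rangle\,dt\ge\int_\R\Bigl(ct_0\|V\|_\V^2+\frac\lambda2\|V\|^2\Bigr)dt .
$$
Following Kaplan \cite{Ka}, we test with $V+c't_0\mathsf HV$, where $\mathsf H$ is the Hilbert transform in time, $\partial_t=\mathsf H|\partial_t|$, and $c'$ is small. This controls in addition $t_0\||\partial_t|^{1/2}V\|^2_{L^2(L^2)}$. By the Lax--Milgram lemma, and by differentiation in $t$, the operator
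$$
\LL+\lambda:\ H^j(\V)\cap H^{j+1/2}(L^2)\to H^j(\V')+H^{j-1/2}(L^2),\qquad j=0,1,2,
$$
is invertible on $\R$, and the norm of its inverse is bounded by a fixed power of $1/t_0$. The inverse is causal by the energy estimate, so the same holds on $(-\infty,t_0)$.

Let $\eta(t)$ be a cut-off function vanishing for $t\le t_0/4$. Then, for $t<t_0$,
$$
\eta U=(\LL+\lambda)^{-1}\bigl(\eta f+(\bar J\eta_t+\lambda\eta)U\bigr).
$$
To see this, use $\eta v$ in \eqref{veryweak}, where $v$ is the backward solution of $(\LL^*+\lambda)v=\phi$ and $\phi\in C^\infty_c((-\infty,t_0);L^2)$ is arbitrary. We apply this identity with $j=0,1,2$ and nested cut-off functions. It follows that the norm of $U$ in $H^2(\V)\cap H^{5/2}(L^2)$ over $(t_0/3,t_0)$ is at most $C_nt_0^{n-j_1}M$, with $j_1$ independent of $n$.

Thus $\LL U=f$. Taking $v=\eta(t)e$ in \eqref{veryweak}, we get $\langle\bar JU(T),e\rangle=s$. Since $\|V\|_\infty\le\|V''\|_{L^1}$ on $\V$, the equation and \eqref{lower} give
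$$
a|U'''|\le C(1-x)\bigl(\|f_1\|_\infty+\|f_0\|+\|U_t\|+\|U\|_\V\bigr).
$$
This bounds $(1-x)^{-1/2}U'''$ with the loss of a further fixed power of $t$. We conclude by summing over $t_0=2^{-i}T$ with a partition of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Fix a large $n\ge2j_0+2$ and set $n':=n-j_0$, so that $2n'-1\ge n+1$. Let $\mathcal N(U):=\mathcal P(\bar Y+U)-\mathcal P(\bar Y)-\LL U$. For $U_1,U_2$ in the unit ball of $\mathcal X$ we claim that
\begin{equation}\label{quadratic}
\bigl\|t^{1-2n'}\bigl(\mathcal N(t^{n'}U_1)-\mathcal N(t^{n'}U_2)\bigr)\bigr\|_{\mathcal Y}\le C_n\bigl(\|U_1\|_{\mathcal X}+\|U_2\|_{\mathcal X}\bigr)\|U_1-U_2\|_{\mathcal X}.
\end{equation}
The inequality $\|f_t\|_{L^4}^2\le C\|f\|_{L^\infty}\|f_{tt}\|_{L^2}$, applied for each fixed $x$, shows that $\mathcal A$ is an algebra on which smooth functions vanishing at $0$ act smoothly. The same is true of $H^2(C([0,1]))$, which contains $U''$. Consider now the second order Taylor remainders of the three coefficients in \eqref{P}.
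\begin{itemize}
\item The coefficient of $V'''$ is $1-x$ times a smooth function of $q$ and $(1-x)^{-1/2}q'$. Its remainder is therefore estimated in $(1-x)\mathcal A$.
\item The coefficient of $V''$ is $\Psi_q(q)$ plus $(1-x)^{3/2}$ times such a function. Its remainder is estimated in $L^\infty\cap H^2(L^2)$.
\item The remainder of $J(q)Y_t$ is estimated in $H^{3/2}(L^2)$, because functions in $H^2(C([0,1]))$ are multipliers of this space.
\end{itemize}
Each remainder contains the factor $t^{2n'}$, except for one power lost in $Y_t$. This proves \eqref{quadratic}.

We have $\|t^{-n-1}\mathcal P(\bar Y)\|_{\mathcal Y}\to0$ as $T\to0$. Choose a small ball of $\mathcal X$, then $T$ small, and then $|s|$ small. By Lemma~\ref{lm:inverse} and \eqref{quadratic}, the map
$$
U\mapsto t^{-n'}\mathcal S\bigl(-\mathcal P(\bar Y)-\mathcal N(t^{n'}U),s\bigr)
$$
is a contraction of this ball. Let $U^s$ be its fixed point and $Y^s:=\bar Y+t^{n'}U^s$. Then
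$$
\mathcal P(Y^s)=0,\qquad Y^s(0)=Y_0,\qquad\langle\bar J(Y^s-\bar Y)(T),e\rangle=s .
$$
Moreover $|(Y^s-\bar Y)'''|\le t^{n'}(1-x)^{1/2}$. Hence $q'=(Y^s)'''$ is comparable to $(x^2+t)(1-x)^{1/2}$, and \eqref{oned} holds.

Set $h^s:=d+(Y^s)'$. Since $Y^s_t\in L^\infty(0,T;L^2)$, equation \eqref{oned} shows that $\mu_{h^s}$ is bounded in $H^1$ and that $z_{h^s}$ is Lipschitz in $x$. Thus $h^s$ is a solution with datum $h_0$ and bounded $S$, and the profiles $h^s(T)$ are distinct. For $t>0$ the function $z_{h^s(t)}$ has only simple zeros, so $h^s(t)$ is nondegenerate. If two of these solutions agreed at a positive time, then by Theorem~\ref{th:large} and continuation they would agree at $T$, which is impossible.
\end{proof}

\section{Appendix}

Throughout the Appendix, $h\in\K$ and $0<r\le1$. We use without comment the De Giorgi, Schauder, and $L^q$ estimates for linear equations, see \cite{GT}, as well as Korn's inequality and the Schauder estimates for the traction problem.

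\subsection{Regularity results}

\begin{lemma}\label{lm:pmc}
Let $q>2$, and let the mean of $|rH_h|^q$ over every ball of radius $r$ be at most $M$. Then the means of $|rD^2h|^q$ over these balls are at most $C_{q,M}$, and $[Dh]_{1-2/q}\le C_{q,M}r^{2/q-1}$.
\end{lemma}

\begin{proof}
Rescale to $r=1$. By difference quotients $h\in H^2_{\rm loc}$, and $-\Div(N'_hD\partial_jh)=\partial_jH_h$. De Giorgi's theorem gives a H\"older bound for $Dh$. We then apply the $L^q$ estimate to $-N'_h:D^2h=H_h$.
\end{proof}

\begin{lemma}\label{lm:elastic}
Let $g\in\K$ and $u=g-h$. Then $|\E(g)-\E(h)|\le C\|u\|_\infty$. Assume moreover that $[Dh]_\alpha\le Mr^{-\alpha}$ for some $\alpha\in(0,1)$. Then $W_h\le Cr^{-2}$, $\int W_h\le C$, and
\begin{equation}\label{elastic}
\Bigl|\E(g)-\E(h)-\int W_hu\Bigr|\le C\delta r^{-2}\|Du\|_2^2+C\delta^{-3}\|u\|_2^2\qquad\text{for }0<\delta\le r,
\end{equation}
with constants depending also on $\alpha$ and $M$.
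\end{lemma}

\begin{proof}
Korn's inequality holds uniformly for equibounded $\Lambda$-Lipschitz profiles larger than $m/2$, so $\|D\bu_h\|_{L^2(\Omega_h)}\le C$. We use a translation argument in the spirit of \cite{Sa}. For small $s>0$, the competitor $\bu_h(x,y-s\min\{1,4y/m\})$ shows that $\E(h+s)\le\E(h)+Cs$. Since $\E$ is monotone in $h$, the first claim follows. We also obtain
\begin{equation}\label{layer}
\int_{\Omega_h\setminus\Omega_{h-s}}W(E(\bu_h))\le\E(h)-\E(h-s)\le Cs .
\end{equation}
For the other claims we may assume that $r$ is small compared with $m$. Let $\varrho:=h(x)-y$. The second derivatives of $\bu_h$ are combinations of first derivatives of $E(\bu_h)$. Hence \eqref{layer} and interior estimates give $|D^2\bu_h|\le C\varrho^{-2}$ for $y\ge m/4$. Integrating vertically, we get $|D\bu_h|\le C/\varrho$ there.

On boundary cylinders of size $r$, \eqref{layer} and the Korn and Schauder estimates show that the oscillation of $D\bu_h$ is at most $C/r$. Therefore $|D\bu_h|\le C/r$ in $\{\varrho\le r\}$, and $W_h\le Cr^{-2}$. Dividing \eqref{layer} by $s$ and letting $s\to0$, we get $\int W_h\le C$.

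If $\|u\|_\infty\ge\delta/2$, the left-hand side of \eqref{elastic} is at most $C\|u\|_\infty\le C\delta^{-3}\|u\|_2^2$, by \eqref{basic}. Otherwise set $\zeta:=u\,(1-\varrho/\delta)_+$. The map $(x,y)\mapsto(x,y+\zeta)$ is uniformly bi-Lipschitz from $\Omega_h$ onto $\Omega_g$. The pulled back energy is a uniformly coercive quadratic form, whose coefficients are smooth functions of $D\zeta$. Its differential at $\bu_h$ has norm at most $C\||D\zeta||D\bu_h|\|_{L^2(\Omega_h)}$. So its minimum differs from its value at $\bu_h$ by at most a constant times the square of this norm. Expanding that value, we find
$$
\E(g)-\E(h)=\int_{\Omega_h}\bigl(W(E(\bu_h))e_3-\mathbb CE(\bu_h)\partial_y\bu_h\bigr)\cdot D\zeta+O\Bigl(\int_{\Omega_h}|D\zeta|^2|D\bu_h|^2\Bigr).
$$
The field in the first integral is divergence free, and $\Gamma_h$ is traction free. Hence this integral equals $\int W_hu$. The remainder is bounded by $Cr^{-2}(\delta\|Du\|_2^2+\delta^{-1}\|u\|_2^2)$.
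\end{proof}

\begin{lemma}\label{lm:z}
Let $f(s)=\frac1p|s|^p+r^{-p}(r|s|-1)_+^4$, and let the means of $|rH_h|^4$ over balls of radius $r$ be at most $16$. Assume that $z:=J_hf'(H_h)\in H^1_\#\cap L^\infty$ and that
$$
\mu:=W_h-\Div\bigl(N'_hDz+f(H_h)N_h+D\Psi(Dh)\bigr)\in H^1_\# .
$$
Set $\epsilon:=r^{1+p}\|D\mu\|_2+r^{p-1}$.
\begin{itemize}
\item[(i)] There is $\epsilon_0>0$ such that $\|H_h\|_\infty\le1/(2r)$ whenever $\epsilon\le\epsilon_0$ and the oscillation of $Dh$ on every ball of radius $r$ is at most $\epsilon_0$.
\item[(ii)] If $\|H_h\|_\infty\le1/r$, then $\|r^{p-1}z(r\,\cdot)\|_{C^{1,1/2}(\R^2)}\le C(1+\epsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $h$ by $h(r\,\cdot)/r$. Correspondingly, rescale $z,\mu,W_h$ and multiply them by $r^{p-1},r^{p+1},r^{p+1}$, and replace $\Psi$ by $r^p\Psi$. We may then assume that $r=1$ and, by Lemma~\ref{lm:elastic}, that
$$\|D\mu\|_{L^2(B)}+\|W_h\|_\infty+\|D\Psi(Dh)\|_{C^{0,1/2}}\le C\epsilon$$
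for all balls $B$ of radius $2$. By Lemma~\ref{lm:pmc}, $N'_h$ is bounded in $W^{1,4}(B)$.

Let $Z:=\|z\|_\infty$ and note that $f(H_h)\le Z|H_h|$. We test the equation with a cut-off function and move the derivative from $z$ to the other factors. Together with Poincar\'e's inequality, this gives $\|\mu\|_{L^4(B)}\le C(Z+\epsilon)$. The local $W^{1,4}$ estimate then yields
\begin{equation}\label{holder}
[z]_{1/2}\le C(Z+\epsilon).
\end{equation}
In case (ii) we have $Z\le C$ and $f(H_h)=\frac1p|z/J_h|^{p'}$. The claim follows from \eqref{holder} and the Schauder estimate.

In case (i), suppose that $\|H_h\|_\infty>1/2$, so that $Z\ge2^{1-p}$. By \eqref{holder}, there is a ball of radius $c$ on which $z$ has constant sign and $|z|\ge Z/2$. On this ball $H_h$ has constant sign and $|H_h|\ge c$. Let $x_0$ be its center and let $\eta$ be a cut-off function for it. Then
$$
c\le\Bigl|\int_{\R^2}H_h\eta\Bigr|=\Bigl|\int_{\R^2}(N_h-N_h(x_0))\cdot D\eta\Bigr|\le C\epsilon_0,
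$$
which is impossible if $\epsilon_0$ is small.
\end{proof}

\begin{remark}\label{rm:compact}
Let $h_j\to h$ in $\K$, with $\kappa(h_j)$ bounded. By the preceding lemmas, $h_j$ and $z_{h_j}$ are bounded in $C^{1,1/2}$, and $\mu_{h_j}$ is bounded in $H^1$. Hence $h_j\to h$ and $z_{h_j}\to z_h$ in $C^1$. By the Schauder estimates and the uniqueness of $\bu_h$, we have $W_{h_j}\to W_h$ uniformly. Thus $h$ is regular, $\mu_{h_j}\rightharpoonup\mu_h$ in $H^1$, and $S$ and $\kappa$ are lower semicontinuous along the sequence.
\end{remark}

The next proof uses the following theorem of Luo and Sun \cite{LS}, which extends a result of Chen and Lamm \cite{CL}: \emph{a smooth entire Willmore graph in $\R^3$ with square integrable mean curvature is a plane.}

\begin{lemma}\label{lm:kappa}
Let $h$ be regular, with $\|H_h\|_p\le M$.
\begin{itemize}
\item[(i)] If $p>2$ and $S(h)\le M$, then $\kappa(h)\le C_M$.
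\item[(ii)] If $p=2$, then $\kappa(h)^3\le C_M(1+S(h))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemmas~\ref{lm:pmc} and~\ref{lm:elastic}, the norms $\|h\|_{C^{1,1-2/p}}$, $\|W_h\|_\infty$, and $\|\mu_h\|_{H^1}$ are bounded. The energy estimate for $z=z_h$ and the Gagliardo--Nirenberg inequality give
$$
\|Dz\|_2\le C_M\bigl(1+\|z\|_{2p'}^{p'}\bigr)\le C_M\bigl(1+\|z\|_{H^1}^{p'/2}\|z\|_{p'}^{p'/2}\bigr).
$$
Since $p'<2$ and $\|z\|_{p'}\le C_M$, the function $z$ is bounded in $H^1$. By the equation it is then bounded in $W^{1,4}\subset L^\infty$.

(ii) If the claim fails, there are profiles $h_j$ with $r_j:=1/\|H_{h_j}\|_\infty\to0$ and $r_j^3S(h_j)\to0$. We rescale as in Lemma~\ref{lm:z} around a maximum point of $|H_{h_j}|$. Along a subsequence, the rescaled profiles, up to additive constants, and the rescaled functions $z_{h_j}$ converge in $C^1_{\rm loc}$. The limit is an entire Lipschitz graph with $H\in L^2(\R^2)$ and $|H(0)|=1$.

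Since $\epsilon\to0$, the field $N'Dz+\frac12H^2N$ has constant divergence. This field is bounded, so the constant is zero. By the Schauder estimates the limit is a smooth Willmore graph. It is therefore a plane, which contradicts $|H(0)|=1$.
\end{proof}

\subsection{An interpolation inequality}

\begin{lemma}\label{lm:grad}
If $\|H_h\|_\infty\le1/r$, $\phi\in H^1_\#$, and $\Div(A_hD\phi)=v\in H^1_\#$, then
$$
\|D\phi\|_\infty\le C\bigl(r^{-1}\|D\phi\|_2+\|D\phi\|_2^{1/2}\|Dv\|_2^{1/2}\bigr).
$$
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $s\le r$. Testing the equation with a cut-off function and using Poincar\'e's inequality, we get
$$s^{-1/2}\|v\|_{L^4(B)}\le C(s^{-2}\|D\phi\|_2+\|Dv\|_2).$$
By Lemma~\ref{lm:pmc} and the Schauder estimate, $\|D\phi\|_\infty\le C(s^{-1}\|D\phi\|_2+s\|Dv\|_2)$. It remains to optimize over $s\in(0,r]$.
\end{proof}

\end{document}
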